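\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{upperagain}{Theorem \ref{thm:upper}}
\newtheorem*{loweragain}{Theorem \ref{thm:lower}}

\title{On the number of greedoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g_n$ be the number of greedoids on $n$ elements. We determine its logarithm asymptotically, showing that
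$\log_2 g_n=(1+o(1))\binom{n}{\lfloor n/2\rfloor}$.
On the logarithmic scale, greedoids are therefore as numerous as antichains and as antimatroids, and they exceed matroids by a factor of order $n$.

The upper bound comes from a short description of an arbitrary greedoid. Feasible sets that can be reached in few ways nearly form an antichain, and we encode them by a Kleitman--Winston procedure. Infeasible sets that can be reached in many ways lie in a small number of flats. An argument with random chains handles the sets between these two ranges.
\end{abstract}

\maketitle

\section{Introduction}
Greedoids were introduced by Korte and Lov\'asz \cite{KL} as a common setting for greedy algorithms in which the order of the choices matters. Besides matroids, they include rooted trees in graphs and digraphs, ideals of partial orders, shellings of point sets, and pivot sequences in Gaussian elimination. See \cite{BZ,KLS} for the general theory.

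A \emph{greedoid} is a pair $(E,\FF)$, where $E$ is a finite set and $\FF$ is a family of subsets of $E$, called \emph{feasible} sets, such that:
\begin{enumerate}
\item the empty set is feasible, and
\item if $X,Y\in\FF$ and $|X|>|Y|$, then $Y\cup\{x\}\in\FF$ for some $x\in X\setminus Y$.
\end{enumerate}
Matroids are the greedoids in which subsets of feasible sets are feasible. \emph{Antimatroids} are the greedoids in which unions of feasible sets are feasible.

How restrictive is the exchange axiom (2) on its own? To make this precise, let $g_n$ be the number of greedoids on $[n]=\{1,\dots,n\}$. Throughout, $\log$ is the binary logarithm and
$$N:=\binom{n}{\lfloor n/2\rfloor}=(1+o(1))\sqrt{\frac2\pi}\,\frac{2^n}{\sqrt n}.$$
Counting all set families gives $\log g_n\le 2^n$. A matroid is determined by a single layer of the Boolean lattice, namely its bases, and this gives an immediate saving. A greedoid is not determined by its maximal feasible sets, and each layer can carry new information.

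The corresponding question has been studied for several neighboring structures. Kleitman \cite{Kleitman} showed that there are $2^{(1+o(1))N}$ antichains of subsets of $[n]$, which solves Dedekind's problem on the logarithmic scale. Alekseev \cite{Alekseev} proved the same estimate for union-closed families, and this bounds the number $a_n$ of antimatroids on $[n]$. For the number $m_n$ of matroids one has
$$\frac Nn\le\log m_n\le(2+o(1))\frac Nn .$$
The lower bound combines the constructions of Knuth \cite{Knuth} and of Graham and Sloane \cite{GS}. The upper bound is due to Bansal, Pendavingh and van der Pol \cite{BPP}, who improved on Piff \cite{Piff}. More recently, Funk, Mayhew and Noble \cite{FMN} counted delta-matroids, and Jany, Jurrius and Pendavingh \cite{JJP} counted $q$-matroids.

These results leave a wide range of possibilities for $g_n$. There are at least $2^{2^{n-1}}$ delta-matroids \cite{FMN}, so an exchange axiom need not reduce the exponent by more than a constant factor. We are not aware of any earlier bound of the form $\log g_n=o(2^n)$.

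\subsection{Our results}
Our main result is the following.

\begin{theorem}\label{thm:upper}
The number of greedoids on $n$ elements satisfies
$$\log g_n\le\left(1+O\big(n^{-1/18}\log^{3/2}n\big)\right)N.$$
\end{theorem}

An elementary construction shows that the leading term is correct.

\begin{theorem}\label{thm:lower}
$\log a_n\ge(1-O(1/n))N$ and $\log g_n\ge N+\left(\frac12-o(1)\right)\frac{2^n}{n}$.
\end{theorem}

Together these determine $\log g_n$ asymptotically.

\begin{corollary}\label{cor:main}
$\log g_n=(1+o(1))N$. Equivalently,
$$\log\log g_n=n-\frac12\log n+\frac12\log\frac2\pi+o(1).$$
\end{corollary}

The same estimate holds for every class of greedoids that contains the antimatroids, for instance the interval greedoids. Since $\log n!=o(N)$, it also holds for isomorphism classes.

\subsection{Our techniques}
We describe a greedoid layer by layer, starting from the empty set. The \emph{degree} of a set $X$ is the number of elements whose removal from $X$ leaves a feasible set. It is already known when we have to decide whether $X$ is feasible, so we may use a different method for each range of degrees.

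\subsubsection{Sets of large degree:}
An infeasible set of large degree lies in a flat with many bases, and there are few such flats. We simply list them. Describing dependent sets by flats that cover them is the approach taken for matroids in \cite{Piff,BPP}, and bounding the number of flats by counting the sets that span them goes back to \cite{Piff}. This costs $o(N)$ bits for degrees somewhat above $\sqrt n$.

\subsubsection{Sets of small degree:}
A random chain descending from a feasible set of small degree is unlikely to meet another feasible set soon. Thus these sets nearly form an antichain. We encode them by the method of Kleitman and Winston \cite{KW}; see \cite{BTW} for applications of this method in the Boolean lattice. Our family is not stable in the comparability graph, so we use an idea from \cite{BPP} and record a short local certificate with each selected set. This costs $(1+o(1))N$ bits for degrees somewhat below $\sqrt n$.

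\subsubsection{Sets of intermediate degree:}
Near degree $\sqrt n$, both methods incur an error at least as large as the main term. We divide the sets of intermediate degree into two classes that can be recognized from the lower layers. In one class few sets are feasible. In the other, the infeasible sets are covered by few flats.

\medskip
Theorem \ref{thm:lower} is proved in Section \ref{s:lower}. Section \ref{s:weak} counts flats and derives a weaker upper bound. Section \ref{s:procedure} treats small degrees, and Section \ref{s:upper} treats intermediate degrees and completes the proof of Theorem \ref{thm:upper}.

\section{Preliminaries}
We assume throughout that $n$ is sufficiently large. We write $X+x$ for $X\cup\{x\}$ and $X-x$ for $X\setminus\{x\}$.

\subsection{Greedoids}
Fix a greedoid $([n],\FF)$. The facts in this subsection are standard \cite{BZ,KLS}, and we include their short proofs. For any $X\subseteq[n]$, feasible or not, put
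$$\ex(X):=\{x\in X\mid X-x\in\FF\},\qquad d(X):=|\ex(X)|.$$
We call the elements of $\ex(X)$ the \emph{endpoints} of $X$, and $d(X)$ its \emph{degree}.

\begin{lemma}\label{lem:interval}
If $X$ is feasible and $\ex(X)\subseteq W\subsetneq X$, then $W$ is infeasible.
\end{lemma}
\begin{proof}
Suppose that $W$ is feasible. By the exchange axiom we can add elements of $X$ to $W$, one at a time, until we reach a feasible set $X-x$. Then $x\in\ex(X)\setminus W$, a contradiction.
\end{proof}

For a feasible set $Y$, let
$$\sigma(Y):=Y\cup\{x\notin Y\mid Y+x\notin\FF\}.$$
We call a set of this form a \emph{flat}. The \emph{rank} $r(F)$ of a flat $F$ is the largest size of a feasible subset of $F$, and the feasible subsets of this size are its \emph{bases}. The \emph{nullity} of $F$ is $|F|-r(F)$. We say that $F$ \emph{covers} $X$ if $X\subseteq F$ and $|X|>r(F)$. A covered set is infeasible.

\begin{lemma}\label{lem:flats}
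\begin{enumerate}
\item Each feasible set $Y$ is a basis of exactly one flat, namely $\sigma(Y)$.
\item If $X$ is infeasible and $d(X)\ge1$, then exactly one flat of rank $|X|-1$ contains $X$. All sets $X-x$ with $x\in\ex(X)$ are bases of this flat.
\end{enumerate}
\end{lemma}
\begin{proof}
No element of $\sigma(Y)$ extends $Y$ to a larger feasible set. So by the exchange axiom, $Y$ is a basis of $\sigma(Y)$. Let $Y'$ be any basis of $\sigma(Y)$. Then $Y'+x$ is infeasible for all $x\in\sigma(Y)\setminus Y'$, and hence $\sigma(Y)\subseteq\sigma(Y')$. In particular $Y$ is a basis of $\sigma(Y')$, and the reverse inclusion follows by symmetry. This proves (1).

For (2), let $x\in\ex(X)$. Since $X$ is infeasible, $X\subseteq\sigma(X-x)$. Any flat of rank $|X|-1$ that contains $X$ has $X-x$ as a basis, so it equals $\sigma(X-x)$ by (1).
\end{proof}

\subsection{Bounds on binomial coefficients}
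Let $R:=\lceil\sqrt{n\ln n}\,\rceil$, and call $X\subseteq[n]$ \emph{central} if $\big||X|-n/2\big|\le R$. By Hoeffding's inequality,
\begin{equation}\label{eq:tail}
|\{X\subseteq[n]\mid X\text{ is not central}\}|\le 2^{n+1}e^{-2R^2/n}\le 2^{n+1}/n^2 .
\end{equation}
So we can afford to spend one bit on every set that is not central.

The inequality $\sum_{i\le k}\binom ai\le(ea/k)^k$, valid for $1\le k\le a$, gives
\begin{equation}\label{eq:list}
\log\sum_{i\le k}\binom ai=O(k\log n)\qquad\text{if }\ 2^n/n^2\le k\le a\le(n+1)2^n .
\end{equation}
We use this to bound the number of bits needed to list at most $k$ subsets of $[n]$, or at most $k$ flats together with their ranks.

\subsection{Random chains}
By a \emph{random chain} we mean the maximal chain $\emptyset=C_0\subset C_1\subset\dots\subset C_n=[n]$ obtained by adding the elements of $[n]$ in a uniformly random order. As in Lubell's proof of Sperner's theorem \cite{Lubell}, we use that a given set $X$ lies on the chain with probability $1/\binom n{|X|}\ge1/N$.

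A \emph{random chain through $X$} is a random chain conditioned to contain $X$. It adds the elements of $X$ in a uniformly random order. So if $|X|\ge n/3$, $j\le|X|$ and $Z\subseteq[n]$, then
\begin{equation}\label{eq:avoid}
\Pr[\text{one of the last $j$ elements added to form $X$ lies in $Z$}]\le\frac{3j|Z|}{n}.
\end{equation}

\section{A lower bound on the number of greedoids}\label{s:lower}
We first construct many antimatroids. We then apply Knuth's construction of matroids \cite{Knuth} in all of their upper layers at once.

\begin{loweragain}
$\log a_n\ge(1-O(1/n))N$ and $\log g_n\ge N+\left(\frac12-o(1)\right)\frac{2^n}{n}$.
\end{loweragain}
\begin{proof}
Let $m:=\lfloor n/2\rfloor$ and $s:=\lceil\log n\rceil$. For $1\le i\le s$, put $k_i:=m-2i$ and choose an arbitrary family $\cU_i$ of $k_i$-subsets of $\{i+1,\dots,n\}$. Write $X_{>i}:=\{x\in X\mid x>i\}$. Say that $X$ \emph{enables} $i$ if $i>s$, or $|X_{>i}|>k_i$, or $X_{>i}\in\cU_i$. This property depends only on $X_{>i}$, and it is preserved when $X$ grows.

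Let $\FF_0$ consist of the sets that enable each of their elements. This family contains $\emptyset$ and is closed under union. If $X,Y\in\FF_0$ and $x$ is the largest element of $X\setminus Y$, then $X_{>x}\subseteq Y$, so $Y+x\in\FF_0$. Hence $([n],\FF_0)$ is an antimatroid.

Let $U$ be a $k_i$-subset of $\{i+1,\dots,n\}$. For $i<j\le s$ we have $|U_{>j}|\ge k_i-(j-i)>k_j$, so $U$ enables each of its elements. Therefore $U+i\in\FF_0$ if and only if $U\in\cU_i$. It follows that $\cU_1,\dots,\cU_s$ can be recovered from the feasible sets of size less than $m$. The largest binomial coefficient of order $n-i$ is at least $2^{-i}N$, and $k_i$ is within $2i$ of $(n-i)/2$. Thus
\begin{equation}\label{eq:anti}
\log a_n\ge\sum_{i=1}^s\binom{n-i}{k_i}\ge\sum_{i=1}^s2^{-i}N\left(1-O(i^2/n)\right)=(1-O(1/n))N .
\end{equation}

Every set $X$ with $|X|\ge m$ lies in $\FF_0$, since $|X_{>i}|\ge m-i>k_i$. For each $k$ with $m<k<n$, choose a family $\cC_k$ of $k$-sets, no two of which have $k-1$ elements in common. Let $\FF:=\FF_0\setminus\bigcup_k\cC_k$. We claim that $([n],\FF)$ is a greedoid.

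Every nonempty $X\in\FF$ has an element $x$ with $X-x\in\FF$. If $|X|\le m+1$, we may take the smallest element of $X$. Otherwise, at most one of the sets $X-x$ was removed. So it suffices to check the exchange axiom when $|X|=|Y|+1$. For $|X|\le m$ it is inherited from $\FF_0$, and for $Y\subseteq X$ it is trivial. In the remaining case there are at least two sets $Y+x$ with $x\in X\setminus Y$. They all lie in $\FF_0$, and at most one of them was removed. This proves the claim.

As observed by Graham and Sloane \cite{GS}, two $k$-sets with $k-1$ common elements have different sums modulo $n$. Some residue is the sum of at least $\frac1n\binom nk$ of the $k$-sets, and any family of these sets can serve as $\cC_k$. Combining this with \eqref{eq:anti} gives
$$\log g_n\ge(1-O(1/n))N+\frac1n\sum_{m<k<n}\binom nk=N+\left(\frac12-o(1)\right)\frac{2^n}n.\qedhere$$
\end{proof}

\section{A weaker upper bound on the number of greedoids}\label{s:weak}
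We begin with two bounds on the number of flats. The first suffices for this section, and the second is needed in Section \ref{s:upper}.

\begin{lemma}\label{lem:fewflats}
Let $\Delta,L\ge1$. A greedoid on $[n]$ has
\begin{enumerate}
\item at most $2^n/\Delta$ flats with at least $\Delta$ bases, and
\item at most $2^{n+1}/L^2$ flats that have at least $L$ bases and nullity at least $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Lemma \ref{lem:flats}(1). For (2), let $F$ be a flat with $b\ge L$ bases and nullity $\nu\ge L$, and put
$$\cX_F:=\{X\subseteq F\mid |X|=r(F)+1,\ d(X)\ge1\}.$$
A set $X\in\cX_F$ contains exactly $d(X)$ bases of $F$. Each basis lies in $\nu$ members of $\cX_F$, and two distinct bases lie together in at most one. Hence
$$\sum_{X\in\cX_F}d(X)=b\nu,\qquad\sum_{X\in\cX_F}d(X)(d(X)-1)\le b^2 .$$
By the Cauchy--Schwarz inequality,
$$|\cX_F|\ge\frac{(b\nu)^2}{b\nu+b^2}=\nu\cdot\frac{b\nu}{b+\nu}\ge\frac{L^2}2 .$$
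By Lemma \ref{lem:flats}(2), the families $\cX_F$ of distinct flats are disjoint, and (2) follows.
\end{proof}

This already determines $\log\log g_n$ up to an additive $O(\log\log n)$.

\begin{theorem}\label{thm:weak}
$\log g_n=O(N\log^{3/2}n)$.
\end{theorem}
\begin{proof}
Given a greedoid, let $\cK$ be the family of central feasible sets of degree at most $\sqrt n$, and let $\cZ$ be the family of flats with at least $\sqrt n$ bases. By Lemma \ref{lem:flats}(2), a set of degree greater than $\sqrt n$ is infeasible if and only if a member of $\cZ$ covers it. So $\cK$ and the pairs $(F,r(F))$ with $F\in\cZ$ determine which central sets are feasible. Lemma \ref{lem:fewflats} gives $|\cZ|=O(N)$.

Let $j:=\lfloor\sqrt n/10\rfloor$ and $X\in\cK$. By \eqref{eq:avoid} and Lemma \ref{lem:interval}, with probability at least $1/(2N)$ the set $X$ lies on a random chain and the $j$ sets just below it on the chain are infeasible. On any one chain this happens for at most $\lceil(2R+1)/j\rceil$ members of $\cK$. Hence $|\cK|=O(N\sqrt{\log n})$. The theorem follows from \eqref{eq:tail} and \eqref{eq:list}.
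\end{proof}

To reach the correct leading term, we must encode the feasible sets of small degree more economically than by listing them. We must also list fewer flats, which leaves a range of degrees to be treated separately. From now on we use the parameters
\begin{equation}\label{eq:parameters}
t:=n^{1/18},\qquad\eps:=1/t,\qquad L:=t^5,\qquad D:=t^7,\qquad\Delta:=t^{10}.
\end{equation}
In these terms, $2^n=\Theta(t^9N)$ and $R=\Theta(t^9\sqrt{\log n})$.

\section{A procedure for encoding feasible sets of small degree}\label{s:procedure}
For a greedoid $([n],\FF)$, put
$$\cK(\FF):=\{X\in\FF\mid X\text{ is central and }d(X)\le D\}.$$
In this section we bound the number of families that arise in this way.

\subsection{The procedure}
Let $\cA$ be a family of central sets and let $X\in\cA$. Write $p_\cA(X)$ for the probability that a random chain through $X$ contains a member of $\cA$ that is a proper subset of $X$. This quantity takes the place of the vertex degree in the procedure of Kleitman and Winston.

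The procedure maintains a family $\cA$ of available sets and a family $\cS$ of recorded pairs. At the start, $\cA$ consists of all central sets and $\cS$ is empty. While $|\cA|>(1+\eps)N$, we perform the following steps.
\begin{enumerate}
\item Pick the set $X\in\cA$ that maximizes $p_\cA(X)$, breaking ties lexicographically.
\item If $X\in\cK(\FF)$, add the pair $(X,\ex(X))$ to $\cS$, and remove from $\cA$ all $W$ with $\ex(X)\subseteq W\subseteq X$.
\item If $X\notin\cK(\FF)$, remove only $X$ from $\cA$.
\end{enumerate}

\begin{lemma}\label{lem:replay}
When the procedure ends, $\cA$ is determined by $\cS$. Moreover, $\cK(\FF)$ is determined by $\cS$ and $\cK(\FF)\cap\cA$.
\end{lemma}
\begin{proof}
The choice in step (1) depends only on the current family $\cA$. A set is picked at most once, and $\cS$ shows whether step (2) or step (3) was applied to it. In the former case $\cS$ also gives its endpoints. So the whole run can be reproduced from $\cS$.

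By Lemma \ref{lem:interval}, the only feasible set removed in step (2) is $X$ itself. Hence $\cK(\FF)\setminus\cA$ consists exactly of the first entries of the pairs in $\cS$.
\end{proof}

\subsection{Application to counting}
The following bound is proved in the next subsection.

\begin{lemma}\label{lem:Sbound}
The procedure records at most $12\cdot2^n/(\eps n)$ pairs.
\end{lemma}

It has this consequence.

\begin{theorem}\label{thm:small}
As $([n],\FF)$ ranges over all greedoids, the number of distinct families $\cK(\FF)$ is at most $2^{(1+O(t^{-1}\log n))N}$.
\end{theorem}
\begin{proof}
Put $k:=12\cdot2^n/(\eps n)=O(N/t^8)$. By Lemma \ref{lem:Sbound} and \eqref{eq:list}, the first entries of the pairs in $\cS$ can be specified with $O(k\log n)$ bits. Each second entry has at most $D$ elements, so there are at most $(n+1)^D$ choices for it. Thus $\cS$ can be specified with $O(kD\log n)=O(Nt^{-1}\log n)$ bits. Given $\cS$, the family $\cA$ is known and has at most $2^{(1+\eps)N}$ subfamilies. Now apply Lemma \ref{lem:replay}.
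\end{proof}

\subsection{Analysis}
\begin{proof}[Proof of Lemma \ref{lem:Sbound}]
Consider any iteration. A chain that meets $\cA$ has a unique smallest member in $\cA$, so
$$\sum_{X\in\cA}\frac{1-p_\cA(X)}{N}\le\sum_{X\in\cA}\frac{1-p_\cA(X)}{\binom n{|X|}}\le1 .$$
Since $|\cA|>(1+\eps)N$, the set $X$ picked in step (1) satisfies $p_\cA(X)\ge\eps/(1+\eps)\ge\eps/2$.

Suppose that $X\in\cK(\FF)$, and take a random chain through $X$. A central subset of $X$ omits at most $2R$ elements of $X$. By \eqref{eq:avoid}, the probability that some central set on the chain omits an endpoint of $X$ is at most
$$\frac{6RD}{n}=O\big(t^{-2}\sqrt{\log n}\big)\le\frac\eps4 .$$
So with probability at least $\eps/4$, the chain contains a set $W\in\cA$ with $\ex(X)\subseteq W\subsetneq X$. Any particular such $W$ is nonempty, and therefore lies on the chain with probability $1/\binom{|X|}{|W|}\le1/|X|\le3/n$. Hence there are at least $\eps n/12$ such sets, and step (2) removes all of them. As $\cA$ initially has at most $2^n$ members, the lemma follows.
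\end{proof}

\section{An upper bound on the number of greedoids}\label{s:upper}
It remains to deal with the sets whose degree lies between $D$ and $\Delta$. Fix a greedoid $([n],\FF)$.

\subsection{Sets of intermediate degree}
Let $w:=\lfloor n/(30\Delta)\rfloor=\Theta(t^8)$. Let $J$ be the set of integers $k$ for which sets of size $k+1$ are central. Partition $J$ into
$$q\le\lceil(2R+1)/w\rceil=O\big(t\sqrt{\log n}\big)$$
intervals, each consisting of at most $w$ consecutive integers. We call these intervals \emph{windows}.

\begin{definition}[Narrow, late and early sets]
A feasible set $W$ is \emph{narrow} if $\sigma(W)$ has nullity less than $L$, that is, if $W+x$ is infeasible for fewer than $L$ elements $x$.

A feasible set $Y$ with $|Y|\in J$ is \emph{late} if, with probability at least $1/2$, a random chain through $Y$ contains a narrow set $W$ with $|Y|-w\le|W|<|Y|$. Otherwise $Y$ is \emph{early}.
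\end{definition}

Whether $W$ is narrow depends only on the feasible sets of size at most $|W|+1$. Consequently, whether $Y$ is late or early depends only on the feasible sets of size at most $|Y|$. This is what allows us to use the distinction when decoding.

\begin{lemma}\label{lem:early}
At most $2qN$ sets are both early and narrow.
\end{lemma}
\begin{proof}
Let $Y$ be early and narrow. With probability at least $1/(2N)$, the set $Y$ lies on a random chain and none of the $w$ sets just below it on the chain is narrow. On any one chain, this cannot happen for two narrow sets whose sizes lie in the same window. Taking expectations gives the bound.
\end{proof}

Let $\cZ$ be the family of flats that have at least $\Delta$ bases or at least $D/2$ early bases.

\begin{lemma}\label{lem:Z}
$|\cZ|=O(N/t)$.
\end{lemma}
\begin{proof}
Consider a flat with at least $D/2$ early bases. If its nullity is at least $L$, then it is counted in Lemma \ref{lem:fewflats}(2), because $D/2\ge L$. If not, all of its bases are narrow. Distinct flats have no common basis, so by Lemma \ref{lem:early} there are at most $4qN/D$ flats of the latter kind. Adding the flats counted in Lemma \ref{lem:fewflats}(1), we obtain
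$$|\cZ|\le\frac{2^n}\Delta+\frac{2^{n+1}}{L^2}+\frac{4qN}D=O(N/t).\qedhere$$
\end{proof}

Let $\cT$ be the family of central feasible sets $X$ such that $d(X)\le\Delta$ and at least $D/2$ of the sets $X-x$ are late.

\begin{lemma}\label{lem:T}
$|\cT|\le8qLN/D=O\big(Nt^{-1}\sqrt{\log n}\big)$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the set of pairs $(Y,x)$ such that $Y$ is late, $x\notin Y$, and $Y+x$ is a feasible set of degree at most $\Delta$. Each member of $\cT$ gives at least $D/2$ such pairs, so it suffices to show that $|\mathcal P|\le4qLN$.

Say that a maximal chain \emph{detects} $(Y,x)\in\mathcal P$ if
\begin{itemize}
\item[(a)] $Y$ lies on the chain,
\item[(b)] one of the $w$ sets just below $Y$ on the chain is narrow, and
\item[(c)] none of the last $2w$ elements added to form $Y$ is an endpoint of $Y+x$.
\end{itemize}
Given (a), condition (b) has probability at least $1/2$. By \eqref{eq:avoid}, condition (c) fails with probability at most $6w\Delta/n\le1/5$. So a random chain detects each pair with probability at least $1/(4N)$. We will show that no chain detects more than $qL$ pairs, which completes the proof.

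Fix a chain $C_0\subset\dots\subset C_n$. If it detects $(Y,x)$ and $|Y|-2w\le j<|Y|$, then (c) gives $\ex(Y+x)\subseteq C_j+x\subsetneq Y+x$. By Lemma \ref{lem:interval},
\begin{equation}\label{eq:blocked}
C_j+x\text{ is infeasible whenever }|Y|-2w\le j<|Y| .
\end{equation}

Now fix a window $\{a,\dots,b\}$, and consider the detected pairs $(Y,x)$ with $a\le|Y|\le b$. We may assume that there is at least one. Two such pairs cannot have the same second entry. Indeed, if $(Y',x)$ and $(Y,x)$ were both detected with $Y'\subsetneq Y$, then the feasible set $Y'+x$ would contradict \eqref{eq:blocked}.

Let $j$ be the least index with $j\ge a-w$ for which $C_j$ is narrow. By (b), this index exists and satisfies $j<|Y|$ for each pair under consideration. Also $|Y|-j\le b-a+w<2w$. So by \eqref{eq:blocked}, the set $C_j+x$ is infeasible for each of these pairs. Since $C_j$ is narrow, this leaves fewer than $L$ possibilities for $x$. Summing over the $q$ windows gives at most $qL$ detected pairs.
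\end{proof}

\subsection{Greedoid encoding}
We now assemble the description.

\begin{upperagain}
The number of greedoids on $n$ elements satisfies
$$\log g_n\le\left(1+O\big(n^{-1/18}\log^{3/2}n\big)\right)N.$$
\end{upperagain}
\begin{proof}
To a greedoid $([n],\FF)$ we associate the following data:
\begin{itemize}
\item[(i)] its feasible sets that are not central,
\item[(ii)] the family $\cK(\FF)$,
\item[(iii)] the family $\cT$, and
\item[(iv)] the pairs $(F,r(F))$ with $F\in\cZ$.
\end{itemize}
We show by induction on $|X|$ that these data determine whether a set $X$ is feasible. If $X$ is not central, we consult (i). So let $X$ be central. By induction we know all feasible sets of size less than $|X|$. Hence we know $\ex(X)$, and for each $x\in\ex(X)$ we know whether $X-x$ is late or early. We can therefore tell which of the following three cases applies.

If $d(X)\le D$, then $X$ is feasible if and only if $X\in\cK(\FF)$.

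If $D<d(X)\le\Delta$ and at least $D/2$ of the sets $X-x$ are late, then $X$ is feasible if and only if $X\in\cT$.

In the remaining case, either $d(X)>\Delta$ or at least $D/2$ of the sets $X-x$ are early. If $X$ is infeasible, then the flat given by Lemma \ref{lem:flats}(2) has all feasible sets $X-x$ among its bases. So it belongs to $\cZ$, and it covers $X$. Conversely, a covered set is infeasible. Thus $X$ is feasible if and only if no member of $\cZ$ covers it, and this can be checked from (iv).

It remains to count the possible data. We use \eqref{eq:tail} for (i), Theorem \ref{thm:small} for (ii), and \eqref{eq:list} with Lemmas \ref{lem:T} and \ref{lem:Z} for (iii) and (iv). This gives
$$\log g_n\le\frac{2^{n+1}}{n^2}+\left(1+O\Big(\frac{\log n}t\Big)\right)N+O\Big(\frac{N\log^{3/2}n}t\Big)+O\Big(\frac{N\log n}t\Big).$$
As $t=n^{1/18}$, the theorem follows.
\end{proof}

Corollary \ref{cor:main} now follows from Theorems \ref{thm:upper} and \ref{thm:lower}.

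\section{Further directions}
\subsection{The second-order term}
Our bounds show that
$$\left(\frac12-o(1)\right)\frac{2^n}n\le\log g_n-N\le O\left(\frac{2^n\log^{3/2}n}{n^{5/9}}\right).$$
We have not determined the order of this difference. The exponent $5/9$ comes from balancing the parameters in \eqref{eq:parameters}, and we expect the lower bound to be closer to the truth.

\begin{conjecture}
$\log g_n=N+\Theta(2^n/n)$.
\end{conjecture}

The term $2^n/n$ in Theorem \ref{thm:lower} comes from constant weight codes of minimum distance $4$. Finding its coefficient may therefore require the asymptotic size of the largest such codes, as does the enumeration of matroids \cite{BPP}.

\subsection{Greedoids of given rank}
The proof of Theorem \ref{thm:upper} spends one bit on each set that is not central. It therefore says little about greedoids of rank $r=\rho n$ for a fixed $\rho<1/2$. For these, the trivial bound on the logarithm of their number is $O\big(\binom nr\big)$. Taking $s=1$ and $k_1=r-1$ in the definition of $\FF_0$, and keeping only the sets of size at most $r$, gives the lower bound $\binom{n-1}{r-1}=\rho\binom nr$. It would be interesting to find the leading constant as a function of $\rho$.

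\end{document}
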